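\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Planar graphs without $4$-cycles are $(2,0,0)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(2,0,0)$-coloring of a graph splits its vertices into two independent sets and a set that induces maximum degree at most two. We prove that every planar graph without $4$-cycles has such a coloring. Thus this relaxation of Steinberg's Conjecture needs no assumption on $5$-cycles, and a problem of Choi, Liu and Oum is reduced to two possible answers. The result extends to the projective plane, the torus and the Klein bottle, and it follows from a sharp density condition for arbitrary graphs. We also construct a planar graph without $4$-cycles that is not $3$-colorable although its triangles are pairwise at distance at least three. This disproves a conjecture of Hoskins, Liu, Vandenbussche and Yu.
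\end{abstract}

\maketitle

\section{Introduction}

By Gr\"otzsch's theorem~\cite{G59}, a planar graph that needs four colors contains a triangle. Much of the later work on $3$-coloring asks which other restrictions make triangles harmless. For forty years the central question was the following.

\begin{conjecture}[Steinberg, see \cite{S93}]
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{conjecture}

Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS17} disproved it. The statement is true if the lengths $4$ to $7$ are all forbidden~\cite{BGRS05}. The case of lengths $4$ to $6$, which is what remains of a question of Erd\H{o}s, is open.

One may instead weaken the conclusion. A \emph{$(c_1,c_2,c_3)$-coloring} assigns colors $1,2,3$ to the vertices so that a vertex of color $i$ has at most $c_i$ neighbors of color $i$. Every planar graph has a $(2,2,2)$-coloring~\cite{CCW86}. For planar graphs with neither $4$-cycles nor $5$-cycles, Chang, Havet, Montassier and Raspaud~\cite{CHMR11} obtained $(4,0,0)$- and $(2,1,0)$-colorings. Hill and Yu~\cite{HY12} improved these to $(3,0,0)$ and $(1,1,0)$, and Chen, Wang, Liu and Xu~\cite{CWLX16} reached $(2,0,0)$. Jin, Kang, Liu and Wang~\cite{JKLW20} obtained $(1,0,0)$-colorings when the forbidden lengths are $4$ and $6$.

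Each of these relaxations forbids a second cycle length. Choi, Liu and Oum~\cite{CLO18} showed that only the length $4$ is essential: forbidding a set of cycle lengths makes all planar graphs $(D,0,0)$-colorable for some $D$ if and only if the set contains $3$ or $4$. For planar graphs without $4$-cycles they proved that $D=117$ suffices, and asked for the least possible $D$. These graphs are also $(1,1,1)$-colorable~\cite{WX13}. Hoskins, Liu, Vandenbussche and Yu~\cite{HLVY18} obtained $D=2$ under the further assumption that any two triangles are at distance at least two. We show that no further assumption is needed.

\begin{theorem}\label{main}
Every planar graph without $4$-cycles is $(2,0,0)$-colorable. The same holds for graphs without $4$-cycles that embed in the projective plane, the torus or the Klein bottle.
\end{theorem}

So the least $D$ is $1$ or $2$. We do not decide between these values, and we do not settle Erd\H{o}s's question. Theorem~\ref{main} is a consequence of a statement that involves neither an embedding nor forbidden cycles.

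\begin{theorem}\label{density}
Let $\mathcal T$ be a family of edge-disjoint triangles in a graph $G$. For $X\subseteq V(G)$, let $e(X)$ and $t(X)$ be the numbers of edges of $G$ and triangles of $\mathcal T$ inside $X$. If
\[
5|X|+2t(X)-3e(X)\ge 0\qquad\text{for every }X\subseteq V(G),
\]
then $G$ is $(2,0,0)$-colorable. The bound $0$ cannot be replaced by $-1$.
\end{theorem}

Another way to restrict triangles is to keep them apart, as proposed by Havel~\cite{H69}. A sufficiently large distance guarantees $3$-colorability of planar graphs~\cite{DKT}, and distance three does not~\cite{AM80}. It was conjectured that distance two is enough once $4$-cycles are excluded.

\begin{conjecture}[Hoskins, Liu, Vandenbussche and Yu, \cite{HLVY18}]\label{hlvy}
A planar graph without $4$-cycles in which any two triangles are at distance at least two is $3$-colorable.
\end{conjecture}

We show that some defect is necessary even at distance three.

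\begin{theorem}\label{example}
There is a planar graph without $4$-cycles that is not $3$-colorable and in which any two triangles are at distance at least three.
\end{theorem}

We prove Theorem~\ref{density} by the potential method of Borodin and Kostochka~\cite{BK14} and Kostochka and Yancey~\cite{KY14}, followed by discharging. Potentials with vertex capacities, and their submodularity, are used in~\cite{JKMX20}, and a potential with a term for short cycles is used in~\cite{LP17}. The main new step is Lemma~\ref{gap}. It shows that in a minimum counterexample the potential of a set exceeds the number of links and triangles that meet it in a single vertex. This allows us to reserve capacity at many vertices at once, and very few reducible configurations are then needed.

The triangles of a graph without $4$-cycles are edge-disjoint. Hence Theorem~\ref{main} follows from Theorem~\ref{density} by applying the next observation to each induced subgraph.

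\begin{proposition}\label{euler}
If a graph $H$ without $4$-cycles has $n$ vertices, $m$ edges and $t$ triangles, and embeds in a surface of nonnegative Euler characteristic, then $5n+2t-3m\ge0$.
\end{proposition}

\begin{proof}
The expression is additive over components, decreases when a vertex of degree at most one is deleted, and equals $8$ for a triangle. So we may assume that $H$ is connected, has minimum degree at least two, and is not a triangle. Take a cellular embedding with $f$ faces and $n-m+f\ge0$. Every face has length $3$ or at least $5$, and distinct $3$-faces are bounded by distinct triangles. Hence $5f\le 2m+2t$, and $5n+2t-3m\ge5(n-m+f)\ge0$.
\end{proof}

Graphs are finite and simple. We write $d(v)$ for the degree of $v$, and $X+v$ for $X\cup\{v\}$. The symbol $[v\in X]$ is $1$ if $v\in X$ and $0$ otherwise. Section~\ref{sec-positive} contains the proof of Theorem~\ref{density}, and Section~\ref{sec-negative} contains the construction for Theorem~\ref{example}.

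\section{$(2,0,0)$-coloring of sparse graphs}\label{sec-positive}

For the induction we need more general objects. A \emph{weighted graph} is a graph with the following data. Each vertex $v$ has a \emph{capacity} $k(v)\in\{0,1,2,3\}$ and a \emph{list} $L(v)\subseteq\{2,3\}$. The colors \emph{available} at $v$ are those in $L(v)$, together with $1$ if $k(v)\ge1$. The edges are partitioned into \emph{cells}. A cell is either a triangle or a single edge, and a single edge is labeled as a \emph{link} or as an \emph{$i$-edge} for some $i\in\{1,2,3\}$. The $i$-edges are called \emph{special}. We require:
\begin{quote}
for each $i$, the $i$-edges form a matching, and color $i$ is not available at their ends.
\end{quote}
We identify a cell with its vertex set. In this section a triangle always means a triangle that is a cell.

A \emph{coloring} of a weighted graph gives each vertex an available color, so that colors $2$ and $3$ form independent sets and each vertex $v$ of color $1$ has fewer than $k(v)$ neighbors of color $1$.

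For a cell $C$ and a vertex set $X$, put $w_C(X)=0$ if $|C\cap X|\le1$. Otherwise put
\[
w_C(X)=\begin{cases}
7&\text{if $C$ is a triangle and $C\subseteq X$,}\\
3&\text{if $C$ is a link, or a triangle with $|C\cap X|=2$,}\\
2&\text{if $C$ is a $2$-edge or a $3$-edge,}\\
1&\text{if $C$ is a $1$-edge.}
\end{cases}
\]
The \emph{potentials} of a vertex and of a set are
\[
\rho(v)=k(v)+2|L(v)|-2,\qquad \rho(X)=\sum_{v\in X}\rho(v)-\sum_C w_C(X).
\]
A weighted graph is \emph{sparse} if $\rho(X)\ge0$ for all $X$. We will prove that \emph{every sparse weighted graph has a coloring}. The first assertion of Theorem~\ref{density} is the case in which every capacity is $3$, every list is $\{2,3\}$, the triangles are those of $\mathcal T$, and all other edges are links.

In an induced subgraph, a triangle that loses one vertex becomes a link, so potentials do not change. To \emph{reserve} at $v$ is to lower $k(v)$ by one if it is positive. This lowers the potential of a set containing $v$ by at most $1$. If $v$ gets color $1$ afterwards, then it can accept one more neighbor of color $1$. Deleting a color from $L(v)$ lowers the potential of a set containing $v$ by at most $2$. Both operations produce weighted graphs.

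From now on, $G$ is a sparse weighted graph with no coloring and with as few vertices as possible, and $V=V(G)$.

\begin{proposition}\label{degree}
Every vertex $v$ has $d(v)\ge|L(v)|$, and $d(v)>|L(v)|$ if $k(v)\ge1$. Also $|V|\ge2$.
\end{proposition}

\begin{proof}
Color $G-v$. Every color of $L(v)$ appears on a neighbor of $v$, since otherwise the coloring extends. If $d(v)=|L(v)|$, then no neighbor has color $1$, so color $1$ cannot be available at $v$. In particular an isolated vertex would have potential $-2$.
\end{proof}

An \emph{incidence} is a pair $(u,C)$ in which $C$ is a link or a triangle and $u\in C$. For a set $R$ of incidences, let $j_R(X)$ be the number of pairs $(u,C)\in R$ with $C\cap X=\{u\}$, and put
\[
g_R(X)=\rho(X)-j_R(X).
\]
When $R$ consists of all incidences we write $j$ and $g$. Note that $g_R(\emptyset)=0$ and $g_R(V)=\rho(V)$.

We have $g_R(X)=\sum_{v\in X}\rho(v)-\sum_C c_C(X)$, where $c_C(X)=1$ if $C\cap X=\{u\}$ and $(u,C)\in R$, and $c_C(X)=w_C(X)$ otherwise. For $v\in C\setminus X$, we call $c_C(X+v)-c_C(X)$ the \emph{cost} of $C$ when $v$ is added to $X$. Thus $g_R(X+v)$ equals $g_R(X)+\rho(v)$ minus the costs of the cells containing $v$. The costs are as follows.
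\begin{itemize}
\item A link or triangle that meets $X$ costs at least $2$. A triangle with two vertices in $X$ costs $4$.
\item A special edge that meets $X$ costs $1$ if it is a $1$-edge, and $2$ otherwise.
\item A cell $C$ that misses $X$ costs $1$ if $(v,C)\in R$, and $0$ otherwise.
\end{itemize}

\begin{lemma}\label{submodular}
For all $A,B\subseteq V$ we have $g_R(A\cup B)+g_R(A\cap B)\le g_R(A)+g_R(B)$. If some triangle $T$ meets $A$ and $B$ in disjoint nonempty sets, then the two sides differ by at least $1$. If moreover $T\subseteq A\cup B$, then they differ by at least $3$.
\end{lemma}

\begin{proof}
We compare $c_C(A)+c_C(B)$ with $c_C(A\cup B)+c_C(A\cap B)$ for each cell $C$. They are equal if one of $C\cap A$ and $C\cap B$ contains the other. Otherwise the first sum is $0$ for a special edge. For two different vertices of a link or triangle, the first sum is at most $2$ and the second is $3$. For a vertex of a triangle and the opposite pair, the first is at most $4$ and the second is $7$. For two different pairs in a triangle, the first is $6$ and the second is at least $7$.
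\end{proof}

The next lemma is the main tool of the proof.

\begin{lemma}\label{gap}
Every nonempty proper subset $X$ of $V$ satisfies $g(X)\ge1$.
\end{lemma}

\begin{proof}
Choose a maximal set $R$ of incidences such that $g_R(X)\ge0$ for all $X\subseteq V$. It exists because $G$ is sparse. Call $X$ \emph{tight} if $g_R(X)=0$. By Lemma~\ref{submodular}, a union of tight sets is tight. By the maximality of $R$, for each incidence $(v,D)\notin R$ there is a tight set that meets $D$ exactly in $v$. Such a set is nonempty and proper. So if no nonempty proper set is tight, then $R$ contains every incidence and we are done. Otherwise let $H$ be a largest nonempty proper tight set. We will color $G$.

\medskip
\textbf{Step 1:} \emph{No triangle or special edge has exactly one vertex outside $H$.}

Suppose $C$ is such a cell and $C\setminus H=\{v\}$. Let $\delta$ be $\rho(v)$ minus the cost of $C$ when $v$ is added to $H$. Then $0\le g_R(H+v)\le\delta$. There are three possibilities.
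\begin{itemize}
\item $C$ is a triangle. Then $\rho(v)\in\{4,5\}$, so $|L(v)|=2$ and $k(v)\ge2$.
\item $C$ is a $2$-edge or a $3$-edge. Then $\rho(v)\in\{2,3\}$, so $|L(v)|=1$ and $k(v)\ge2$.
\item $C$ is a $1$-edge. Then $k(v)=0$, so $\rho(v)=2$ and $|L(v)|=2$.
\end{itemize}
In each case $\delta\le1$, and $v$ lies in no special edge other than possibly $C$. By Proposition~\ref{degree}, $v$ lies in a link or triangle $D\ne C$.

If $D$ met $H$, then $g_R(H+v)\le\delta-2<0$. So $D$ misses $H$, and $H+v\ne V$. By the choice of $H$ we have $g_R(H+v)\ge1$, so $D$ costs nothing and $(v,D)\notin R$. Take a tight set $H'$ with $D\cap H'=\{v\}$. Then $H\cup H'$ is tight, contains $v$, and misses $D-v$. This contradicts the choice of $H$.

\medskip
\textbf{Step 2:} \emph{Coloring $H$.}

Call a cell \emph{crossing} if it meets both $H$ and $V\setminus H$. By Step 1, a crossing cell $C$ is a link or triangle with exactly one vertex $u$ in $H$. Call it \emph{protected} if $(u,C)\in R$. Since $H$ is tight, there are exactly $\rho(H)$ protected cells.

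In $G[H]$, reserve once at $u$ for each protected cell containing $u$. A set $X\subseteq H$ loses at most $j_R(X)$ of its potential. Hence the result is sparse and has a coloring $\varphi$.

\medskip
\textbf{Step 3:} \emph{Coloring $V\setminus H$.}

We obtain $G'$ from $G[V\setminus H]$ by treating the crossing cells one at a time. Let $C$ be a crossing cell and let $u$ be its vertex in $H$. If $C$ is a triangle $uxy$, then $xy$ is at this point a link.
\begin{enumerate}[(a)]
\item If $\varphi(u)=\alpha\in\{2,3\}$, delete $\alpha$ from the lists on $C-u$. If $C$ is a triangle and both lists contained $\alpha$, turn $xy$ into an $\alpha$-edge.
\item If $\varphi(u)=1$ and $C$ is not protected, set the capacities on $C-u$ to $0$. If $C$ is a triangle and both capacities were positive, turn $xy$ into a $1$-edge.
\item If $\varphi(u)=1$ and $C$ is protected, reserve once at each vertex of $C-u$. If $C$ is a triangle, reserve a second time at $x$.
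\end{enumerate}
A new $i$-edge joins two vertices at which color $i$ was still available, so the $i$-edges remain a matching. Thus $G'$ is a weighted graph. Let $\rho'$ be its potential.

Let $X\subseteq V\setminus H$. The treatment of $C$ lowers the potential of $X$ by at most $3$ if $|C\cap X|=1$, and by at most $4$ if $|C\cap X|=2$. For example, in (b) with a new $1$-edge the loss is at most $3+3-2$. These bounds are equal to $w_C(H\cup X)-w_C(X)$. If $C$ is protected, then (a) or (c) applies, and the bounds improve to $2$ and $3$. So, if $p$ protected cells meet $X$, then
\[
\rho'(X)\ge\rho(H\cup X)-\rho(H)+p.
\]
The remaining $\rho(H)-p$ protected cells are counted by $j_R(H\cup X)$. Hence $\rho'(X)\ge g_R(H\cup X)\ge0$, and $G'$ has a coloring.

Combine this coloring with $\varphi$. By (a), colors $2$ and $3$ form independent sets. Let $x\notin H$ have color $1$. By (b), each of its neighbors of color $1$ in $H$ is joined to it through a protected cell, and (c) reserved room at $x$ for that neighbor.

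Now let $u\in H$ have color $1$. It gains no neighbor of color $1$ from an unprotected cell. It gains at most one from a protected triangle $uxy$, because $x$ has capacity at most $1$ in $G'$, and so $x$ and $y$ do not both have color $1$. Thus it gains at most one from each protected cell, and Step 2 reserved room for these. We have colored $G$, a contradiction.
\end{proof}

In particular $g(X)\ge0$ for all $X\subseteq V$, and a nonempty set with $g(X)=0$ or $\rho(X)=0$ is $V$ itself. If $h(v)$ is the number of links and triangles containing $v$, then Lemma~\ref{gap} also gives
\begin{equation}\label{single}
\rho(v)\ge1+h(v).
\end{equation}

Call $v$ \emph{rigid} if $k(v)=0$. A vertex that is not rigid is \emph{low} if $d(v)<k(v)+|L(v)|$, and \emph{high} otherwise. The recoloring of low vertices below is the usual one, as in Lov\'asz~\cite{L66}.

\begin{lemma}\label{low}
Every low vertex $v$ lies in a triangle whose other two vertices are high. If $v$ also lies in a triangle $T$ whose other two vertices are not both high, then there is a set $A$ with $A\cap T=\{v\}$ and $g(A)\le1$.
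\end{lemma}

\begin{proof}
Delete $v$ and reserve once at each high neighbor of $v$. Suppose the result has a coloring. If a low neighbor $x$ of $v$ has color $1$ and has $k(x)-1$ neighbors of color $1$, then it has at most $d(x)-k(x)<|L(x)|$ other colored neighbors. So we can recolor $x$ from $L(x)$. After doing this as long as possible, every neighbor of $v$ with color $1$ can accept one more neighbor of color $1$. If some color of $L(v)$ is missing on the neighbors of $v$, we use it. Otherwise at most $d(v)-|L(v)|<k(v)$ neighbors have color $1$, and we color $v$ with $1$. Either way $G$ is colored.

Hence the reduced graph is not sparse. So there is $X\subseteq V-v$ with $\rho(X)<s$, where $s$ is the number of high neighbors of $v$ in $X$. The set $X$ is nonempty, so $\rho(X)\ge1$ and $s\ge2$.

Suppose first that $X$ meets only one cell containing $v$. That cell is a triangle with two high vertices in $X$, and $\rho(X)=1$. If $T$ exists, put $A=X+v$. Then $A\cap T=\{v\}$ and $\rho(A)=1+\rho(v)-4\le2$, so $g(A)\le1$.

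Now suppose that $X$ meets at least two cells containing $v$. For each such cell $C$, let $\sigma_C$ be $w_C(X+v)-w_C(X)$ minus the number of high vertices in $C\cap X$. Then $\sigma_C\ge2$ for a link or triangle. Since $k(v)\ge1$, no $1$-edge contains $v$, so $\sigma_C\ge1$ for a special edge. If $v$ lies in $\ell$ special edges, then $\rho(v)\le5-2\ell$ and $\sum\sigma_C\ge4-\ell$. Therefore
\[
0>\rho(X)-s=\rho(X+v)-\rho(v)+\sum\sigma_C\ge\rho(X+v)-1+\ell.
\]
It follows that $\ell=0$, $\rho(X+v)=0$, $\rho(v)=5$ and $\sum\sigma_C=4$. Thus $X+v=V$, and $v$ lies in exactly two cells, each with $\sigma_C=2$. By Proposition~\ref{degree} we have $d(v)\ge3$, so at least one of them is a triangle. In a triangle with $\sigma_C=2$ both other vertices are high. This proves the first assertion, and $T$ does not exist.
\end{proof}

\begin{lemma}\label{twolow}
No triangle contains two low vertices.
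\end{lemma}

\begin{proof}
Suppose $T=v_1v_2v_3$ is a triangle with $v_1$ and $v_2$ low. Lemma~\ref{low} gives sets $A_1,A_2$ with $A_i\cap T=\{v_i\}$ and $g(A_i)\le1$. By Lemma~\ref{submodular}, the set $A=A_1\cup A_2$ has $g(A)\le1$. If $v_3$ is low as well, take the corresponding set $A_3$. Then Lemma~\ref{submodular} gives $g(A\cup A_3)\le1+1-3<0$, which is impossible.

So $v_3$ is not low. Put $r=\rho(v_3)$. When $v_3$ is added to $A$, the triangle $T$ costs $4$. Hence $r\ge3$, and $v_3$ is high. Then $d(v_3)\ge k(v_3)+|L(v_3)|\ge r$, so $v_3$ lies in a cell other than $T$. If $r\in\{4,5\}$, then all colors are available at $v_3$ and it lies in no special edge. Thus in every case $v_3$ lies in at least $r-3$ links and triangles other than $T$, each of cost at least $1$. This gives
\[
g(A+v_3)\le1+r-4-(r-3)=0,
\]
so $A+v_3=V$. But then every cell containing $v_3$ meets $A$. Hence the links and triangles cost at least $2$ each and the special edges at least $1$ each, and the inequality above is strict. This is a contradiction.
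\end{proof}

A \emph{weak $3$-vertex} has capacity $3$, list $\{2,3\}$ and degree $3$. A \emph{weak $2$-vertex} has capacity $3$, a list of size one and degree $2$. Both kinds of \emph{weak} vertex are low. By Lemma~\ref{low}, a weak vertex lies in exactly one triangle, whose other vertices are high. A weak $3$-vertex also lies in one link.

\begin{lemma}\label{weak}
Let $z$ have list $\{2,3\}$ and lie in exactly two triangles, and let $(k(z),d(z))$ be $(2,4)$ or $(3,5)$. If one of these triangles contains a weak $3$-vertex, then the other contains no weak vertex.
\end{lemma}

\begin{proof}
Suppose the triangles are $zav$ and $zbv'$, where $v$ is a weak $3$-vertex and $v'$ is weak. Let $vy$ be the link at $v$, and let $v'y'$ be the link at $v'$ if there is one. If $d(z)=5$, let $zu$ be the link at $z$. Below, terms that involve $y'$ or $u$ are omitted when that vertex does not exist. The vertices $a,b,u,v,v'$ are distinct.

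Obtain $G_0$ from $G-\{z,v,v'\}$ by reserving once at each of $a,b,u$, and let $\rho_0$ be its potential. For nonempty $X\subseteq V(G_0)$, each of the cells named above that meets $X$ is counted by $j(X)$. Hence
\begin{equation}\label{budget}
\rho_0(X)\ge g(X)+[y\in X]+[y'\in X].
\end{equation}
In particular $G_0$ has a coloring.

Assume for now that $y\ne v'$, and let $\varphi$ be any coloring of $G_0$. A color $\alpha\in\{2,3\}$ is \emph{blocked} at $v$ if $\alpha\notin L(v)$ or $\varphi(y)=\alpha$. Define blocking at $v'$ in the same way. At most one color is blocked at each of $v$ and $v'$. If a color is blocked at one of them, then its link, if any, does not lead to a vertex of color $1$. We claim that
\begin{equation}\label{pattern}
\{\varphi(a),\varphi(b)\}=\{2,3\},\qquad\text{$\varphi(b)$ is blocked at $v$,}\qquad\text{$\varphi(a)$ is blocked at $v'$.}
\end{equation}
Suppose not. Call $v$ \emph{free} if $\varphi(a)\in\{2,3\}$ and the other color of $\{2,3\}$ is not blocked at $v$. Define this for $v'$ using $b$. We extend $\varphi$ to $G$.

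\medskip
\textbf{Case 1:} \emph{$v$ or $v'$ is free, or $u$ exists and $\varphi(u)\ne1$.} Color $z$ with $1$. If $v$ is free or $\varphi(a)=1$, give $v$ an unblocked color of $\{2,3\}$ different from $\varphi(a)$. Otherwise some color is blocked at $v$, and we color $v$ with $1$. Treat $v'$ in the same way. Each of the pairs $\{a,v\}$ and $\{b,v'\}$ contains at most one vertex of color $1$, and contains none if its weak vertex is free. So $z$ has fewer than $k(z)$ neighbors of color $1$.

\medskip
\textbf{Case 2:} \emph{Case 1 does not apply.} As \eqref{pattern} fails and neither weak vertex is free, some $\beta\in\{2,3\}$ appears on neither $a$ nor $b$. Color $z$ with $\beta$. If $\varphi(a)\ne1$, then $\beta$ is blocked at $v$, and we color $v$ with $1$. If $\varphi(a)=1$, give $v$ the color of $\{2,3\}\setminus\{\beta\}$ if it is not blocked, and color $1$ otherwise. Treat $v'$ in the same way.

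\medskip
In both cases, each of $a,b,u$ that has color $1$ gains at most one neighbor of color $1$, and no other vertex of color $1$ in $G_0$ gains any. Each of $v,v'$ has at most one neighbor of color $1$ in its triangle if it is colored $1$. So $G$ is colored, and this contradiction proves \eqref{pattern}.

The same procedure handles the case $y=v'$. Declare a color of $\{2,3\}$ different from $\varphi(b)$ to be blocked at $v$, and declare the other color to be blocked at $v'$. Then \eqref{pattern} fails and the procedure applies. The vertices $v,v'$ get the same color only if both get color $1$, and then each has at most two neighbors of color $1$. This colors $G$. Hence $y\ne v'$, and \emph{every} coloring of $G_0$ satisfies \eqref{pattern}.

Suppose $v'$ is a weak $2$-vertex, with list $\{\beta\}$. Then \eqref{pattern} forces $\varphi(y)=\varphi(b)=\beta$. But by \eqref{budget} and Lemma~\ref{gap}, $G_0$ stays sparse when $\beta$ is deleted from $L(y)$. This is a contradiction.

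So $v'$ is a weak $3$-vertex, and every coloring of $G_0$ satisfies
\[
\varphi(y)=\varphi(b),\qquad\varphi(y')=\varphi(a),\qquad\{\varphi(y),\varphi(y')\}=\{2,3\}.
\]
In particular $y\ne y'$, and neither $ay'$ nor $by$ is an edge. If we delete color $2$ from $L(y)$ and $L(y')$, then no coloring remains, so the result is not sparse. By \eqref{budget} and Lemma~\ref{gap}, there is $X_1\subseteq V(G_0)$ with $y,y'\in X_1$ and $g(X_1)=1$.

If $a\ne y'$, then adding the link $ay'$ to $G_0$ also leaves no coloring. So some $X_2\subseteq V(G_0)$ containing $a$ and $y'$ has $\rho_0(X_2)\le2$, and $g(X_2)=1$ by \eqref{budget}. If $a=y'$, put $X_2=X_1$. In the same way there is $X_3\subseteq V(G_0)$ with $b,y\in X_3$ and $g(X_3)=1$.

Both $X_2$ and $X_3$ meet $X_1$. Hence Lemmas~\ref{submodular} and~\ref{gap} show that $X=X_1\cup X_2\cup X_3$ has $g(X)\le1$. Now add $z,v,v'$ to $X$. For each of the two triangles $c_C$ rises from $1$ to $7$, and for each of $vy$ and $v'y'$ it rises from $1$ to $3$. Either $\rho(z)=4$, or $\rho(z)=5$ and $c_C$ rises by at least $1$ for the link $zu$. Therefore
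\[
g(X\cup\{z,v,v'\})\le1+(4+5+5)-(6+6+2+2)=-1,
\]
a contradiction.
\end{proof}

\vspace{5mm}
{\large \textbf{Discharging Procedure}}

\vspace{5mm}
Give each vertex $v$ the initial charge $\mu(v)=\rho(v)$, and each cell $C$ the initial charge $\mu(C)=-w_C(V)$. The total charge is $\rho(V)\ge0$. By Lemma~\ref{twolow}, the following rules cover all cells.

\begin{enumerate}[(R1)]
\item A link receives $\frac32$ from each end. A $1$-edge receives $\frac12$ from each end, and any other special edge receives $1$ from each end.
\item A triangle with no low vertex receives $\frac73$ from each of its vertices.
\item A triangle with a low vertex $v$ receives
\begin{enumerate}[(a)]
\item $\frac72$ from $v$ and $\frac74$ from each other vertex, if $v$ is a weak $3$-vertex;
\item $3$ from $v$ and $2$ from each other vertex, if $v$ is a weak $2$-vertex;
\item $\frac52$ from $v$ and $\frac94$ from each other vertex, if $v$ is not weak.
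\end{enumerate}
\end{enumerate}

Every cell ends with charge $0$. We show that each vertex $v$ has final charge $\mu^*(v)\le0$, and we record when equality holds. Write $k=k(v)$ and $d=d(v)$.

\medskip
\textbf{Case 1:} \emph{$v$ is low.} By Lemma~\ref{low}, $v$ lies in a triangle, so $L(v)\ne\emptyset$ by \eqref{single}. If $v$ is weak, then $\mu^*(v)$ is $5-\frac72-\frac32=0$ or $3-3=0$. Assume that $v$ is not weak.

If $|L(v)|=1$, then $2\le d\le k$, so $(k,d)$ is $(2,2)$ or $(3,3)$. Accordingly $\mu^*(v)=2-\frac52<0$ or $\mu^*(v)\le3-\frac52-1<0$.

If $|L(v)|=2$, then $v$ lies in no special edge and $3\le d\le k+1$, so $(k,d)$ is $(2,3)$ or $(3,4)$. In the first case $\mu^*(v)=4-\frac52-\frac32=0$. In the second, $\mu^*(v)=0$ if $v$ lies in two triangles, and $\mu^*(v)=5-\frac52-3<0$ otherwise.

\medskip
\textbf{Case 2:} \emph{$v$ is high.} No $1$-edge contains $v$, so $v$ gives away at least $\frac78d$. If $d>\rho(v)$, then $\mu^*(v)\le\rho(v)-\frac78(\rho(v)+1)<0$. Otherwise, since $d\ge k+|L(v)|$, we have $|L(v)|=2$ and $d=\rho(v)=k+2\in\{3,4,5\}$. In particular $v$ lies in no special edge.

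If $v$ lies in at most one triangle, then it gives at least $\frac74+\frac32(d-2)>d$. If it lies in two, then by Lemma~\ref{weak} it gives them at least $\frac74+\frac94$ or at least $2+2$. So $\mu^*(v)\le5-4-\frac32<0$ when $d=5$, and $\mu^*(v)\le0$ when $d=4$.

Equality requires $d=4$, and it requires that $v$ pays its two triangles either by (R3a) and (R3c), or both by (R3b).

\medskip
\textbf{Case 3:} \emph{$v$ is rigid.} By \eqref{single}, $L(v)=\{2,3\}$, $\rho(v)=2$ and $h(v)\le1$. By Proposition~\ref{degree}, $d\ge2$. If $v$ lies in a triangle, then by Lemma~\ref{low} this triangle has no weak vertex, so $\mu^*(v)\le2-\frac94<0$. Otherwise $v$ lies in exactly one link and one $1$-edge, and $\mu^*(v)=2-\frac32-\frac12=0$.

\medskip
The total charge is nonnegative, so $\mu^*(v)=0$ for every vertex $v$. Thus $G$ has the following structure.
\begin{itemize}
\item The rigid vertices lie in no triangle. They induce paths and cycles in which links and $1$-edges alternate, so these cycles are even.
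\item Each high vertex has capacity $2$ and list $\{2,3\}$, and lies in two triangles and in no other cell. Each triangle has one low and two high vertices. So the high vertices induce disjoint cycles and have no rigid neighbors.
\item Along a cycle of high vertices, either the triangles alternate between (R3a) and (R3c), in which case the cycle is even, or every triangle contains a weak $2$-vertex.
\item Each low vertex has capacity at least $2$ and at most one low neighbor.
\end{itemize}

Color the rigid vertices and the even cycles of high vertices properly with $2$ and $3$. For each odd cycle $z_0z_1\cdots z_{2r}$ of high vertices, let $v$ be the weak $2$-vertex adjacent to $z_0$ and $z_1$, and let $L(v)=\{\beta\}$. Color $z_0$ with $1$ and $v$ with $\beta$. Color $z_1,\dots,z_{2r}$ alternately with $2$ and $3$, so that $z_1$ does not get $\beta$. Finally, color all remaining low vertices with $1$.

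Every vertex of color $1$ now has capacity at least $2$ and at most one neighbor of color $1$. So $G$ has a coloring. This contradiction shows that every sparse weighted graph has a coloring.

\medskip
It remains to show that the bound in Theorem~\ref{density} is sharp. Start with a triangle $v_1v_2v_3$. For each $i$, add three new disjoint triangles and join all nine of their vertices to $v_i$. Let $\mathcal T$ consist of these ten triangles. In a $(2,0,0)$-coloring every triangle contains a vertex of color $1$. So some $v_i$ would have color $1$ and three neighbors of color $1$, and no such coloring exists.

On the other hand, the part of a new triangle that lies in a set $X$ contributes at least $-1$ to $5|X|+2t(X)-3e(X)$ if the corresponding $v_i$ is in $X$, and at least $0$ otherwise. So the expression is at least $0$, $2$, $4-3$ or $6-7$ when $X$ contains none, one, two or three of the $v_i$, respectively. It is therefore always at least $-1$. This completes the proof of Theorem~\ref{density}, and hence of Theorem~\ref{main}.

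\section{$3$-coloring of planar graphs with distant triangles}\label{sec-negative}

In this section we prove Theorem~\ref{example}. Colorings are now proper $3$-colorings, and a triangle is any $3$-cycle. As in~\cite{H69,AM80}, we build a graph that forces two vertices to get different colors. As in~\cite{CHKLS17}, we assemble it from pieces that prevent three vertices from getting the same color.

A \emph{gadget} is a plane graph with three \emph{terminals} on its outer face such that
\begin{enumerate}[(i)]
\item it has no $4$-cycle, and any two triangles are at distance at least $3$;
\item any two terminals are at distance at least $3$, and no terminal lies in a triangle;
\item no coloring gives all three terminals the same color.
\end{enumerate}
The \emph{depth} of a vertex is its distance to the nearest triangle. A gadget has \emph{type} $(p,q,r)$ if its terminals, in some order, have depth at least $p$, $q$ and $r$. A triangle with a pendant edge at each vertex is a gadget of type $(1,1,1)$, with its three leaves as terminals.

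Let $F$ consist of a $6$-cycle $ux_1x_2x_3x_4x_5$, a triangle $s_1s_3s_5$ drawn inside it, the edges $s_1x_1,s_3x_3,s_5x_5$, and a pendant edge $x_3w$ drawn outside it. The graph $F$ has no $4$-cycle and only one triangle. The vertices $u,w,x_2,x_4$ are pairwise nonadjacent and have depth $2$, and $u$ and $w$ are at distance $4$.

\begin{lemma}\label{frame}
If a coloring of $F$ gives $u$ and $w$ the same color, then it gives that color to $x_2$ or $x_4$.
\end{lemma}

\begin{proof}
Otherwise the path $x_1x_2x_3x_4x_5$ uses only the other two colors. Then $x_1,x_3,x_5$ have the same color, and this color cannot appear on the triangle $s_1s_3s_5$, which is impossible.
\end{proof}

To \emph{attach a gadget on the left} is to identify its terminals with $x_2,u,w$, drawing it in the outer face of $F$ on the side of $x_1$. To attach it \emph{on the right}, we use $x_4,u,w$ and the side of $x_5$.

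Suppose that we attach a gadget on one side or on both. Then $u$ and $w$ remain on the outer face. A path between two of $u,w,x_2,x_4$ has length at least $2$ if it lies in $F$, and at least $3$ if it lies in a gadget. Hence $u$ and $w$ remain at distance at least $3$. Also, a cycle that lies neither in $F$ nor in a single gadget has length at least $5$, so no new triangle or $4$-cycle appears.

The triangle of $F$ is at distance at least $2+1$ from every other triangle. A path that leaves a gadget and joins two of its triangles has length at least $1+2+1$. So the only triangles that can be at distance less than $3$ are a triangle of the left gadget and a triangle of the right gadget.

\begin{lemma}\label{deepen}
If there is a gadget of type $(1,p,q)$ with $p,q\ge1$, then there is a gadget of type $(\min\{p,2\},\min\{q,2\},3)$.
\end{lemma}

\begin{proof}
Attach the given gadget on the left, with its terminals of depth at least $1,p,q$ at $x_2,u,w$, respectively. Add a pendant edge $x_4z$ in the outer face, and take $u,w,z$ as the new terminals. Conditions (i) and (ii) hold by the remarks above, since $x_4$ is adjacent to neither $u$ nor $w$. The depths of $u$, $w$ and $z$ are at least $\min\{p,2\}$, $\min\{q,2\}$ and $3$.

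If $u,w,z$ have the same color, then $x_4$ does not have it, so $x_2$ does by Lemma~\ref{frame}. This contradicts (iii) for the attached gadget. Hence (iii) holds for the new graph.
\end{proof}

Applying Lemma~\ref{deepen} to the gadget of type $(1,1,1)$ gives a gadget of type $(1,1,3)$. Applying it again, with $(p,q)=(1,3)$, gives a gadget $B$ of type $(1,2,3)$.

Obtain $Q$ by attaching one copy of $B$ on each side of $F$, so that in each copy the terminals placed at $u$ and $w$ have depth at least $2$. A path between triangles of different copies either passes through $u$ or $w$, or contains a path from $x_2$ to $x_4$. So it has length at least $4$. Thus $Q$ has no $4$-cycle, and its triangles are pairwise at distance at least $3$. The vertices $u$ and $w$ lie on its outer face, have depth at least $2$, and are at distance at least $3$. By Lemma~\ref{frame} and (iii), they get different colors in every coloring of $Q$.

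Finally, replace each edge of $K_4$ by a copy of $Q$, with $u$ and $w$ at the ends of the edge. The resulting graph is planar and is not $3$-colorable. A cycle that does not lie in one copy of $Q$ has length at least $9$. A path between two triangles that does not lie in one copy has length at least $4$. Hence the graph has no $4$-cycle, and its triangles are pairwise at distance at least $3$. This proves Theorem~\ref{example} and disproves Conjecture~\ref{hlvy}.

\end{document}
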